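\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\exc}{excess}
\DeclareMathOperator{\ac}{ac}

\title{Separation probabilities by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi, Du, Morales and Stanley found a generating function for the probability that the product of a random permutation of given cycle type and a random $n$-cycle keeps prescribed sets in different cycles. We give a short, self-contained proof of their theorem. It uses no characters, maps or spanning trees, and rests on counting the $n$-cycles that send one given set onto another.
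\end{abstract}

\section{Introduction}\label{sec:intro}

Multiply two independent, uniformly random $n$-cycles. \emph{How likely is it that $1,2,\ldots,k$ end up in $k$ different cycles?} For $2\le k\le n$ the probability is
\begin{equation}\label{eq:intro}
\frac1{k!}\quad\text{for $n-k$ odd},\qquad
\frac1{k!}+\frac{2}{(k-2)!\,(n-k+1)(n+k)}\quad\text{for $n-k$ even}.
\end{equation}
The case $k=2$ began with a conjecture of B\'ona \cite{BF} and was settled by Stanley \cite{St}. The general case is due to Du and Stanley. Bernardi, Du, Morales and Stanley \cite{BDMS} derived \eqref{eq:intro} from a much broader theorem, and our aim is to prove that theorem from first principles.

\medskip
Here is the broader setting. Let $A=(A_1,\ldots,A_k)$ be a tuple of disjoint non-empty subsets of $\{1,\ldots,n\}$, with sizes $\al=(\al_1,\ldots,\al_k)$. A permutation is \emph{$A$-separated} if each of its cycles meets at most one of the sets $A_i$. Write $\sigma_\la^\al$ for the probability that $\pi\rho$ is $A$-separated, where $\pi$ is uniform of cycle type $\la$ and $\rho$ is an independent uniform $n$-cycle. The main theorem of \cite{BDMS}, which is Theorem~\ref{thm:main} below, expands a symmetric function that encodes these probabilities for all $\la$. It shows that $\sigma_\la^\al/\prod_i\al_i!$ depends on $\al$ only through its sum and its number of parts, and it yields explicit formulas for $\la=(n)$ and $\la=2^N$.

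\medskip
The hard step in \cite{BDMS} is supplied by a formula of Morales and Vassilieva \cite{MV} for colored factorizations of an $n$-cycle, which refines one of Jackson \cite{J}. We know three routes to that formula. The original one refines a bijection for one-face maps \cite{SV}. The second, which builds on work of Lass \cite{La}, passes from colored maps to maps with a spanning tree by the BEST theorem on Eulerian tours, and then reglues edges \cite{Be,BM}. The third \cite{V}, following \cite{Bi}, combines the Frobenius formula, the values of hook characters, the monomial expansion of hook Schur functions and an alternating binomial sum. Further methods are available when both factors are cycles \cite{FR,Ch,Mu,De}.

\medskip
The proof below needs none of this machinery. We fix one factor and let the $n$-cycle vary. With two colors, the number of colored products can then be written down directly, and it does not depend on the sizes of the two color classes. With more colors, fixing the $n$-cycle outside two of the classes leaves a set of paths, on which the two-color problem reappears.

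We keep two ideas from earlier work. The use of colorings to detect separation comes from \cite[Section 2]{BDMS}. The plan of proving that class sizes do not matter, and then making all classes but one into singletons, comes from \cite[Section 5]{BDMS} and \cite{BM}, where it is carried out on maps with a spanning tree. Our contribution is the reduction to two colors, which removes the maps and the trees.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:strategy} sets up the problem and proves the key count, Proposition~\ref{prop:key}. Section~\ref{sec:results} deduces the theorem and the consequences mentioned above. Section~\ref{sec:conclusion} relates the argument to known results on factorizations.

\medskip
\noindent\textbf{Notation.}
Throughout, $n\ge1$ and $[n]=\{1,\ldots,n\}$. Permutations are composed from right to left. We write $\de\models n$ for a composition and $\la\vdash n$ for a partition of $n$, and $\ell(\cdot)$ for the number of parts. The conjugacy class of type $\la$ in $\Sn$ is $\mC_\la$. A \emph{long cycle} of a set $V$ is a permutation of $V$ with a single cycle. An \emph{ordered partition of type} $\de=(\de_1,\ldots,\de_j)$ of $V$ is a tuple $(B_1,\ldots,B_j)$ of disjoint \emph{blocks} with union $V$ and $\#B_i=\de_i$.

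The power sum and monomial symmetric functions in $\xx=(x_1,x_2,\ldots)$ are $p_\la(\xx)$ and $m_\la(\xx)$, square brackets extract coefficients, and $p_\pi:=p_\la$ for $\pi\in\mC_\la$. Expanding the product $p_\pi$ amounts to assigning a variable to each cycle of $\pi$, so
\begin{equation}\label{eq:pm}
[m_\ga]\,p_\pi=\#\{\text{ordered partitions of $[n]$ of type $\ga$ whose blocks are $\pi$-invariant}\}.
\end{equation}

\section{Strategy}\label{sec:strategy}

We begin with the generating function of \cite{BDMS}. Let $\al$ be a composition of $m\le n$ with $k$ parts. Let $\mA_n^\al$ be the set of tuples $(A_1,\ldots,A_k)$ of disjoint subsets of $[n]$ with $\#A_i=\al_i$. For $\omega\in\Sn$ and $A\in\mA_n^\al$, let $\exc(\omega,A)$ be the number of cycles of $\omega$ that meet no $A_i$.

\begin{definition}
Put $\rho_0=(1,2,\ldots,n)$. Let $\mS_\la^\al$ consist of the pairs $(\pi,A)\in\mC_\la\times\mA_n^\al$ for which $\pi\rho_0$ is $A$-separated, and set
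\[
G_n^\al(\xx,t)=\sum_{\la\vdash n}p_\la(\xx)\sum_{(\pi,A)\in\mS_\la^\al}t^{\exc(\pi\rho_0,A)}.
\]
\end{definition}

Relabelling $[n]$ shows that $\rho_0$ can be replaced by any other long cycle. Averaging over all of them gives
\begin{equation}\label{eq:average}
G_n^\al(\xx,t)=\frac1{(n-1)!}\sum_{\pi\in\Sn}p_\pi(\xx)\,R_\pi^\al(t),
\qquad\text{where}\quad
R_\pi^\al(t)=\sum_{(\rho,A)}t^{\exc(\pi\rho,A)}.
\end{equation}
The last sum is over the long cycles $\rho$ of $[n]$ and the tuples $A\in\mA_n^\al$ such that $\pi\rho$ is $A$-separated. In Section~\ref{sec:results} we compute $R_\pi^\al$ from the following numbers.

\begin{definition}
Let $\tau$ be a permutation of an $n$-element set $V$, and let $\de\models n$. Then $F_\de(\tau)$ is the number of ways to choose a long cycle $\rho$ of $V$ and an ordered partition $(B_1,B_2,\ldots)$ of $V$ of type $\de$ such that
\[
\rho(B_i)=\tau(B_i)\quad\text{for all } i.
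\]
Also, $\ac_s(\tau)$ is the number of $s$-element subsets of $V$ that contain no cycle of $\tau$.
\end{definition}

\begin{proposition}\label{prop:key}
If $\de\models n$ has $j$ parts, then $F_\de(\tau)=(j-1)!\,(n-j)!\,\ac_{j-1}(\tau)$.
\end{proposition}

We prove this after two lemmas. Picture an injection $f:X\to V$, where $X\subseteq V$, by drawing an arc $x\to f(x)$ for each $x\in X$. The arcs divide $V$ into directed cycles and directed paths, an isolated vertex counting as a path. The first vertices of the paths form $V\setminus f(X)$, and the last vertices form $V\setminus X$. Call $f$ \emph{acyclic} if there is no cycle. Both parts of the next lemma are standard; for (b) compare \cite[\S3, Exercise 6]{Lo}.

\begin{lemma}\label{lem:paths}
(a) If $X\subsetneq V$, an injection $f:X\to V$ extends to exactly $(\#V-\#X-1)!$ long cycles of $V$ when it is acyclic, and to none otherwise.

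(b) If $\#B=\#B'=b\ge1$ and $X\subseteq B\cap B'$, then exactly $(b-1)!\,(b-\#X)$ bijections $B\to B'$ have no cycle inside $X$.
\end{lemma}

\begin{proof}
(a) A cycle of $f$ is too short to be a long cycle, and it survives in every extension. If $f$ is acyclic, extending it to a long cycle means choosing a cyclic order on its $\#V-\#X$ paths.

(b) Let $s=\#X$, and choose the images of the elements of $X$ one at a time. When the turn of $x$ comes, $x$ is the last vertex of a path. The first vertex of this path lies in $X\subseteq B'$ and is not yet an image, and it is the only choice that would close a cycle. So the $i$th element has $b-i$ permitted images. The other $b-s$ elements of $B$ may then be matched freely. The total is $(b-1)\cdots(b-s)\cdot(b-s)!=(b-1)!\,(b-s)$.
\end{proof}

The second lemma is the case $j=2$ of the proposition.

\begin{lemma}\label{lem:two}
If $a,b\ge1$ and $\tau$ permutes a set of size $a+b$, then $F_{(a,b)}(\tau)=(a+b-2)!\,\ac_1(\tau)$.
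\end{lemma}

\begin{proof}
Fix the second block $B$. We must count the long cycles $\rho$ with $\rho(B)=\tau(B)$, since the condition on the first block follows by taking complements. The restriction of $\rho$ to $B$ is an acyclic bijection $B\to\tau(B)$, and any cycle of a bijection $B\to\tau(B)$ lies inside $B\cap\tau(B)$. By Lemma~\ref{lem:paths}(b) there are $(b-1)!\,\#(B\setminus\tau(B))$ possible restrictions, and by Lemma~\ref{lem:paths}(a) each has $(a-1)!$ extensions.

Now sum over $B$. An element $v$ lies in $B\setminus\tau(B)$ when $v\in B$ and $\tau^{-1}(v)\notin B$. This happens for $\binom{a+b-2}{b-1}$ sets $B$ if $v$ is one of the $\ac_1(\tau)$ points moved by $\tau$, and never otherwise. Hence
\[
F_{(a,b)}(\tau)=(a-1)!\,(b-1)!\binom{a+b-2}{b-1}\ac_1(\tau)=(a+b-2)!\,\ac_1(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We claim that $F_\de(\tau)$ depends on two consecutive parts $(\de_i,\de_{i+1})=(a,b)$ only through $a+b$.

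First choose the blocks $B_h$ with $h\ne i,i+1$, together with the restriction $f$ of $\rho$ to their union $X$. Thus $f$ is acyclic and $f(B_h)=\tau(B_h)$ for these $h$. The available choices do not involve $a$ or $b$ separately. Put $D=V\setminus X$. Since $f(X)=\tau(X)$, the paths of $f$ start in $\tau(D)$ and end in $D$. Let $\theta:\tau(D)\to D$ be the bijection that sends the first vertex of each path to its last vertex.

It remains to split $D$ into $B_i$ and $B_{i+1}$, and to choose the bijection $\rho|_D:D\to\tau(D)$. Set
\[
\rho'=\theta\circ\rho|_D,\qquad \tau'=\theta\circ\tau|_D .
\]
Choosing $\rho|_D$ is the same as choosing the permutation $\rho'$ of $D$. This permutation records the order in which $\rho$ runs through the paths, so $\rho$ is a long cycle of $V$ exactly when $\rho'$ is a long cycle of $D$. Moreover, for $B\subseteq D$, the conditions $\rho(B)=\tau(B)$ and $\rho'(B)=\tau'(B)$ are equivalent. The number of ways to finish is therefore $F_{(a,b)}(\tau')$, and Lemma~\ref{lem:two} proves the claim.

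Replacing $(a,b)$ by $(1,a+b-1)$ for $i=1,\ldots,j-1$ in turn, we may assume that $\de=(1,\ldots,1,n-j+1)$. An ordered partition of this type is a list of $j-1$ distinct elements, and the condition on $\rho$ is that it agree with $\tau$ on these elements. By Lemma~\ref{lem:paths}(a), there are $(n-j)!$ such long cycles if the list contains no cycle of $\tau$, and none otherwise. The number of lists that contain no cycle is $(j-1)!\,\ac_{j-1}(\tau)$.
\end{proof}

\section{Main results}\label{sec:results}

We can now prove the theorem of Bernardi, Du, Morales and Stanley (Theorem 6 in the arXiv version of \cite{BDMS}).

\begin{theorem}\label{thm:main}
Let $\al$ be a composition of $m\le n$ with $k$ parts. Then
\begin{equation}\label{eq:main}
G_n^\al(\xx,t+k)=\sum_{r=0}^{n-m}\binom tr\binom{n+k-1}{n-m-r}
\sum_{\substack{\ga\vdash n\\ \ell(\ga)\le n-k-r+1}}
\frac{n\,(n-\ell(\ga))!\,(n-k-r)!}{(n-k-r-\ell(\ga)+1)!}\;m_\ga(\xx).
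\end{equation}
In addition, for every $\la\vdash n$,
\begin{equation}\label{eq:prob}
\#\mS_\la^\al=[p_\la]\,G_n^\al(\xx,1)
\qquad\text{and}\qquad
\sigma_\la^\al=\frac{\#\mS_\la^\al}{\binom{n}{\al_1,\ldots,\al_k,n-m}\,\#\mC_\la}.
\end{equation}
\end{theorem}

The empty composition, $k=m=0$, is allowed. In that case the term $r=0$ of \eqref{eq:main} vanishes, and it is to be omitted from the sums below. The proof evaluates \eqref{eq:average} in two steps, first for a fixed $\pi$ and then summing over $\pi$.

\begin{lemma}\label{lem:R}
For every $\pi\in\Sn$,
\[
R_\pi^\al(t+k)=\sum_{r=0}^{n-m}\binom tr\binom{n+k-1}{n-m-r}\,(k+r-1)!\,(n-k-r)!\,\ac_{k+r-1}(\pi).
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $t$, so we may take $t$ to be a positive integer. Given $\rho$ and $A$, color the cycles of $\pi\rho$ with colors from $[k+t]$ so that the elements of $A_i$ receive color $i$. This can be done in $(t+k)^{\exc(\pi\rho,A)}$ ways if $\pi\rho$ is $A$-separated, and is impossible otherwise. So the left side counts the triples $(\rho,A,\text{coloring})$.

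We count these triples by choosing $A$ last. There are $\binom tr$ ways to select the $r$ colors greater than $k$ that are used. The non-empty color classes, in order, form an ordered partition $(B_1,\ldots,B_{k+r})$ of some type $\de$. Its blocks must be $\pi\rho$-invariant, that is, $\rho(B_i)=\pi^{-1}(B_i)$. By Proposition~\ref{prop:key}, for every $\de$ the number of choices for $\rho$ and the blocks is
\[
F_\de(\pi^{-1})=(k+r-1)!\,(n-k-r)!\,\ac_{k+r-1}(\pi),
\]
since the cycles of $\pi^{-1}$ and of $\pi$ have the same underlying sets. Finally we choose $A_i\subseteq B_i$ for $i\le k$. Summing the number of these choices over $\de$ gives
\[
\sum_{\substack{\de\models n\\ \ell(\de)=k+r}}\ \prod_{i=1}^k\binom{\de_i}{\al_i}
=[z^n]\Big(\frac z{1-z}\Big)^{r}\prod_{i=1}^k\frac{z^{\al_i}}{(1-z)^{\al_i+1}}
=[z^{n-m-r}]\,(1-z)^{-(m+k+r)},
\]
which is $\binom{n+k-1}{n-m-r}$ for $r\le n-m$ and $0$ for larger $r$.
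\end{proof}

\begin{lemma}\label{lem:basis}
For $s\ge0$ and $\ga\vdash n$, the coefficient of $m_\ga$ in $\sum_{\pi\in\Sn}\ac_s(\pi)\,p_\pi$ is $n!\binom{n-\ell(\ga)}{s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:pm}, the coefficient counts the choices of an ordered partition of type $\ga$, a permutation $\pi$ preserving its blocks, and an $s$-element set $X$ containing no cycle of $\pi$. There are $n!/\prod_i\ga_i!$ ordered partitions, after which $\pi$ and $X$ are chosen separately in each block. Let $y$ mark the size of $X$. By Lemma~\ref{lem:paths}(b), a block of size $d$ contributes
\[
\sum_{h=0}^d\binom dh(d-1)!\,(d-h)\,y^h=d!\,(1+y)^{d-1}.
\]
The count is therefore $[y^s]\,n!\,(1+y)^{n-\ell(\ga)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Lemma~\ref{lem:R} into \eqref{eq:average} and apply Lemma~\ref{lem:basis}. With $j=k+r$ and $\ell=\ell(\ga)$, the coefficient of $\binom tr m_\ga$ in $G_n^\al(\xx,t+k)$ is $\binom{n+k-1}{n-m-r}$ times
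\begin{equation}\label{eq:MV}
\frac{(j-1)!\,(n-j)!}{(n-1)!}\;n!\binom{n-\ell}{j-1}
=\begin{cases}\dfrac{n\,(n-\ell)!\,(n-j)!}{(n-j-\ell+1)!}&\text{if }\ell\le n-j+1,\\[8pt] 0&\text{otherwise.}\end{cases}
\end{equation}
This proves \eqref{eq:main}. The first equality in \eqref{eq:prob} holds by definition. For the second, count the triples $(\pi,\rho,A)\in\mC_\la\times\mC_{(n)}\times\mA_n^\al$ such that $\pi\rho$ is $A$-separated. By relabelling, each $\rho$ occurs in $\#\mS_\la^\al$ of them, and each $A$ occurs in $\sigma_\la^\al\,\#\mC_\la\,(n-1)!$ of them. Since $\#\mA_n^\al=\binom{n}{\al_1,\ldots,\al_k,n-m}$, the equality follows.
\end{proof}

Lemma~\ref{lem:R} also gives each individual probability, with no change of basis to perform. From now on $k\ge1$.

\begin{corollary}\label{cor:all}
For every $\la\vdash n$,
\[
\sigma_\la^\al=\frac{(n-m)!\prod_i\al_i!}{n!\,(n-1)!}\sum_{r=0}^{n-m}\binom{1-k}r\binom{n+k-1}{n-m-r}(k+r-1)!\,(n-k-r)!\;[y^{k+r-1}]\,Q_\la(y),
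\]
where $Q_\la(y)=\prod_i\big((1+y)^{\la_i}-y^{\la_i}\big)$. In particular, $\sigma_\la^\al/\prod_i\al_i!$ depends on $\al$ only through $m$ and $k$.
\end{corollary}

\begin{proof}
Let $\pi\in\mC_\la$. A set containing no cycle of $\pi$ is a union of proper subsets, one from each cycle, so $\sum_s\ac_s(\pi)y^s=Q_\la(y)$. By \eqref{eq:average} and \eqref{eq:prob} we have $\sigma_\la^\al=R_\pi^\al(1)/\big((n-1)!\,\#\mA_n^\al\big)$. Now put $t=1-k$ in Lemma~\ref{lem:R}.
\end{proof}

\subsection{Case of two long cycles}

\begin{corollary}[\cite{BDMS}]\label{cor:long}
For $\la=(n)$,
\[
\sigma_{(n)}^\al=\frac{(n-m)!\prod_i\al_i!}{(n+k)\,(n-1)!}
\left(\frac{(-1)^{n-m}\binom{n-1}{k-2}}{\binom{n+m}{m-k}}
+\sum_{r=0}^{m-k}\frac{(-1)^r\binom{m-k}r\binom{n+r+1}m}{\binom{n+k+r}r}\right).
\]
\end{corollary}

\begin{proof}
Here $[y^s]Q_\la=\binom ns$ for $s<n$. By Corollary~\ref{cor:all}, $\sigma_{(n)}^\al$ is $(n-m)!\prod_i\al_i!/(n-1)!$ times
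\[
\sum_{r=0}^{n-m}\binom{1-k}r\binom{n+k-1}{n-m-r}\frac1{n-k-r+1}
=[z^{n-m}]\,(1+z)^{1-k}\int_0^1u^{m-k}(1+uz)^{n+k-1}\,du .
\]
We finish as in \cite[Section 3.1]{BDMS}. Integrating by parts $m-k$ times, the integral equals
\[
\frac1{n+k}\left(\sum_{r=0}^{m-k}\frac{(-1)^r\binom{m-k}r(1+z)^{n+k+r}}{\binom{n+k+r}r\,z^{r+1}}
-\frac{(-1)^{m-k}}{\binom{n+m}{m-k}\,z^{m-k+1}}\right).
\]
The result follows from $[z^{n-m+r+1}](1+z)^{n+r+1}=\binom{n+r+1}m$ and $[z^{n-k+1}](1+z)^{1-k}=(-1)^{n-k+1}\binom{n-1}{k-2}$.
\end{proof}

For $\al=1^k$ the formula reads
\[
\sigma_{(n)}^{1^k}=\frac{n(n+1)+(-1)^{n-k}k(k-1)}{k!\,(n+k)(n-k+1)}.
\]
This is \eqref{eq:intro}, because $n(n+1)-k(k-1)=(n+k)(n-k+1)$.

\subsection{Case of a fixed-point-free involution}

Let $n=2N$ and $\la=2^N$. Then $Q_\la(y)=(1+2y)^N$ and $\#\mC_\la/(n-1)!=2N/(2^NN!)$. So \eqref{eq:average} and Lemma~\ref{lem:R} give at once the series found in \cite[Section 3.2]{BDMS}:
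\[
[p_{2^N}]\,G_{2N}^\al(\xx,t+k)=N\sum_{r=0}^{\min(2N-m,\,N-k+1)}\binom tr\binom{2N+k-1}{2N-m-r}\,2^{k+r-N}\,\frac{(2N-k-r)!}{(N-k-r+1)!}.
\]

\section{Concluding remarks: colored factorizations and symmetry}\label{sec:conclusion}

Proposition~\ref{prop:key} is equivalent to the Morales--Vassilieva formula, so the novelty lies in its proof. Indeed, \eqref{eq:MV} evaluates $\frac1{(n-1)!}\sum_\pi F_\de(\pi^{-1})\,[m_\ga]p_\pi$ for $\de$ with $j$ parts, and this is the number of colored factorizations counted in \cite{MV}. Conversely, these sums determine the class function $F_\de$, since the $p_\la$ are linearly independent.

Two ingredients can be recognized in earlier work. The count for a fixed set $B$ in Lemma~\ref{lem:two} is the two-vertex case of the BEST theorem \cite[Theorem 5.6.2]{EC2}, in which a spanning tree is a single arc. The polynomial $Q_\la$ appears, up to the sign of the variable, in Boccara's integral formula \cite{Bo}, and it is a transform of the generating polynomial of the hook characters; see \cite[Section 2]{De}.

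Finally, since $\tau$ is arbitrary in Proposition~\ref{prop:key}, the argument applies to any number of factors. Consider the factorizations $\pi_1\cdots\pi_q=\rho$, with $\rho$ ranging over the long cycles, in which each factor carries an ordered partition of prescribed type into invariant blocks. Fix every factor except $\pi_i$, and put $u=\pi_1\cdots\pi_{i-1}$ and $v=\pi_{i+1}\cdots\pi_q$. Then $\pi_i$ is conjugate to $(uv)^{-1}\rho$. Hence there are $F_\de(uv)$ ways to choose $\rho$ and an ordered partition of type $\de$ for $\pi_i$, and this number depends on $\de$ only through $\ell(\de)$. This recovers the symmetry theorem of Bernardi and Morales \cite[Theorem 1.3]{BM}.

\end{document}
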